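\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\Sig}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\Pii}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\pot}[1]{\mathrm{pot}({\bf\Pi}^{0}_{#1})}
\newcommand{\br}{\lceil T\rceil}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcommand{\pt}{\medskip\noindent$\bullet$\ }
\newcommand{\nota}{\noindent{\bf Notation.}\ }

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lemm}{Lemma}[subsection]
\newtheorem{defin}[lemm]{Definition}

\title{Which game recognizes the potentially $\Pii{\xi}$ subsets of the plane?}
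\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15,
Secondary: 03E60, 54H05}
\ufootnote{{\it Keywords and phrases.}~Potential complexity, Borel classes,
Continuous reduction, Borel games}

\noindent{\bf Abstract.} For each countable ordinal $\xi\geq 1$, Debs and Lecomte
characterized the pairs of analytic subsets of the plane that no potentially
$\Pii{\xi}$ set separates. We give a short classical proof of their theorem. It
rests on one Borel game, a Banach-Mazur game in which the first player may move
anywhere in the smallest rectangle containing the last move of the opponent. The
proof uses neither effective descriptive set theory nor the representation theorem
for Borel sets, and it treats successor and limit ordinals alike.

\section{Introduction.}

Our notation is that of [K], except that $\br$ stands for the set of infinite
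branches of a tree $T$. A set $D$ separates $A$ from $B$ if $A\subseteq D$ and
$D\cap B=\emptyset$.

The Borel class of a relation need not be inherited by the relations Borel
reducible to it. It is inherited once we allow a change of topology on the
underlying space. This leads to a notion introduced in [Lo2].

\begin{defi} (Louveau) A Borel subset of a product $X\times Y$ of Polish spaces is
\underline{potentially $\Pii{\xi}$}, or $\pot{\xi}$, if it is $\Pii{\xi}$ for the
product of some finer Polish topologies on $X$ and on $Y$.
\end{defi}

In dimension one, Hurewicz's characterization of the $G_\delta$ sets was extended
to all levels in [Lo-SR].

\begin{thm} (Louveau-Saint Raymond) Let $1\leq\xi<\omega_1$,
$S\in\Sig{\xi}(2^\omega)$, and let $A$, $B$ be disjoint analytic subsets of a Polish
space $X$. If no $\Pii{\xi}$ set separates $A$ from $B$, then some continuous
$u:2^\omega\to X$ sends $S$ into $A$ and $2^\omega\setminus S$ into $B$.
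\end{thm}

For potential classes, $u$ has to be replaced with a product map $u\times v$. One
cannot then ask for a reduction on all of $2^\omega\times 2^\omega$ (see [L1], and
Debs's Theorem 1.13 in [L2]). The right domain is the set of branches of a thin tree.

\bigskip\nota We view a set ${\cal T}\subseteq 2^n\times 2^n$ as a bipartite graph
$G_{\cal T}$. Its vertices form two disjoint copies of $2^n$, and each
$(s,t)\in{\cal T}$ is an edge from $s$ in the first copy to $t$ in the second. If
$T$ is a tree on $2\times 2$, then ${\cal T}_n:=T\cap(2^n\times 2^n)$.

\begin{defi} A tree $T$ on $2\times 2$ has \underline{acyclic levels} if none of the
graphs $G_{{\cal T}_n}$ contains a cycle.
\end{defi}

Our purpose is to give new proofs of the main results of [L2]. They are Theorems
1.10 and 1.11 and Corollary 1.12 there, where our $\xi$ is written $1+\xi$.

\begin{thm} (Debs-Lecomte) Suppose that $T$ has acyclic levels,
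$1\leq\xi<\omega_1$ and $S\in\Sig{\xi}(\br)$. For all Polish spaces $X$, $Y$ and all
disjoint analytic sets $A,B\subseteq X\times Y$, at least one of the following is
true:

\noindent (a) Some $\pot{\xi}$ set separates $A$ from $B$.

\noindent (b) There are continuous maps $u:2^\omega\to X$ and $v:2^\omega\to Y$ such
that $u\times v$ sends $S$ into $A$ and $\br\setminus S$ into $B$.

If $S$ is not $\pot{\xi}$, then (a) and (b) exclude each other.
\end{thm}

\begin{thm} (Lecomte) There are an explicit tree $T$ with acyclic levels and, for
$1\leq\xi<\omega_1$, explicit sets $S_\xi\in\Sig{\xi}(\br)$ which are not
$\pot{\xi}$.
\end{thm}

\begin{cor} (Debs-Lecomte) Let $1\leq\xi<\omega_1$, and let $X$, $Y$, $A$, $B$ be as
above. Then no $\pot{\xi}$ set separates $A$ from $B$ if and only if some product
$u\times v$ of continuous maps on $2^\omega$ sends $S_\xi$ into $A$ and
$\overline{S_\xi}\setminus S_\xi$ into $B$.
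\end{cor}

The proof of Theorem 1.4 in [L2] has three layers. The first is Louveau's effective
study of a transfinite sequence of topologies [Lo2]. The second is the
representation theorem of Debs and Saint Raymond [D-SR], which resolves $S$ into a
transfinite sequence of tree relations. The third is a construction of $u$ and $v$
that keeps these two sequences synchronized, and that has to be modified at limit
ordinals. The same tools are used in [L3], where the theorem is extended to Wadge
classes and to higher dimensions. True stages, an effective counterpart of the
representation theorem, give another proof of Theorem 1.2 [Da-G-HT-T]. We know of no
proof of Theorem 1.4 along different lines.

Here we use none of these layers, nor Theorem 1.2. The usual Wadge game does not
suffice, because its strategies do not yield product maps and its payoff is not
Borel when $A$ and $B$ are analytic. We let the players choose analytic sets
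instead, and we allow the first player to move anywhere in the smallest rectangle
containing the last move of the second. By acyclicity, this is just the freedom that
can be granted to one edge of $G_{{\cal T}_n}$ without disturbing the others. So a
winning strategy for the first player gives (b), by an argument in which $\xi$ plays
no role. A winning strategy for the second player gives (a), by a short induction on
Borel rank. The effective theory is replaced with an elementary lemma on countable
families of analytic sets.

Besides basic facts on Polish topologies, Borel classes and Baire category, we quote
two textbook theorems. One is Lusin's separation theorem: disjoint analytic sets are
separated by a Borel set (14.7 in [K]). The other is Martin's theorem: a game whose
legal positions form a countable nonempty pruned tree, and whose payoff set is
Borel, is determined ([Ma], 20.5 in [K]). The latter has a cost in logical strength,
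which [Lo-SR] and [Da-G-HT-T] take care to avoid in dimension one. We aim only at a
simple proof in ZFC, and we do not revisit the effective complements in [L2].

Several ideas below are borrowed. Borel determinacy is the standard route to Wadge's
lemma (see 21.14 in [K], and also 28.E there for Theorem 1.2). Lemma 2.1.2 is a
reduced form of Debs's Lemma 2.1.2 in [L2]. Our envelopes imitate the closures for
Louveau's topologies, and the claim in Lemma 2.4.2 adapts the category argument of
[Lo1]; compare also the untagging lemma in [G-L-T-Z]. Dispensing with effective
methods by a countability argument is in the spirit of [Mi]. Lemma 2.3.1 uses the
Szpilrajn-Marczewski argument (29.13 in [K]). The tree of Section 3 is a variant of
those in [L2] and [L3], which are related to the graph $\mathbb{G}_0$ of [K-S-T],
and the passage to a dense $G_\delta$ set in that section comes from [L2]. What we
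believe to be new is the game, Lemma 2.2.1, and the resulting proof.

\bigskip\noindent The plan is the following.

\medskip\noindent - Section 2 contains three lemmas, then the game, then the proof of
Theorem 1.4.

\medskip\noindent - Section 3 contains the examples, with a shorter verification than
the one in [L2], and the proof of Corollary 1.6.

\section{Proof of Theorem 1.4.}

Fix $T$, $\xi$, $S$, $X$, $Y$, $A$, $B$ as in the statement. If $A$ or $B$ is empty,
then (a) holds. Otherwise, if $\br$ is empty, then (b) holds. So we assume that these
three sets are nonempty. After deleting the nodes that lie on no branch, we may also
assume that $T$ is pruned. We fix complete metrics on $X$ and $Y$, and give
$X\times Y$ the maximum metric.

Recall that finer Polish topologies have the same Borel sets, that countably many of
them have a common Polish refinement, and that refining the topology can make a
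given Borel set clopen or a given Borel map continuous (13.1, 13.3, 13.11 and 15.4
in [K]). Hence $\pot{\eta}$ is closed under countable intersections, and under
preimages by products of continuous maps.

\subsection{Acyclicity.}

\nota For $U\subseteq X\times Y$, let $U^\square:=\Pi_X[U]\times\Pi_Y[U]$ be the
smallest rectangle containing $U$. It has the same diameter as $U$, and it is
analytic if $U$ is.

\begin{defin} Let $W=(W_e)_{e\in{\cal T}_n}$ be a family of subsets of $X\times Y$.
A \underline{selector} for $W$ consists of points $x_s\in X$ and $y_t\in Y$, for
$s,t\in 2^n$, such that $(x_s,y_t)\in W_{(s,t)}$ whenever $(s,t)\in{\cal T}_n$. For
$e=(s,t)\in{\cal T}_n$, we write $\Sel_e(W)$ for the set of pairs $(x_s,y_t)$ obtained
from the selectors for $W$.
\end{defin}

Note that $\Sel_e(W)\subseteq W_e$. The set $\Sel_e(W)$ grows with the members of
$W$, and it is analytic if they all are.

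\begin{lemm} Assume that $\emptyset\neq U\subseteq\Sel_e(W)^\square$. Then the family
obtained from $W$ by replacing $W_e$ with $U$ has a selector.
\end{lemm}

\pf Write $e=(s,t)$ and pick $(x,y)\in U$. Some selector for $W$ has $x_s=x$, and
some selector for $W$ has $y_t=y$. Remove the edge $e$ from $G_{{\cal T}_n}$. As there
is no cycle, its ends now lie in different connected components. Use the first
selector on the component of $s$, and the second one on all other vertices. The edge
$e$ receives $(x,y)$, and the two ends of any other edge receive their points from
the same selector.\eop

\subsection{The envelopes.}

By an {\it operation} we mean a map that sends $k$-tuples of analytic subsets of
$X\times Y$ to analytic subsets of $X\times Y$, for some $k\in\omega$, and is
nondecreasing in each variable. Constants are the case $k=0$.

\begin{lemm} Let $\cal O$ be a countable set of operations, including binary
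intersection. There are a countable family $\cal A$ of analytic sets, closed under
the operations in $\cal O$, and sets $K_\eta(U)\in{\cal A}$, for $U\in{\cal A}$ and
$1\leq\eta\leq\xi$, such that:

\noindent (a) $K_\eta(U)$ is a $\pot{\eta}$ set containing $U$.

\noindent (b) If $V\in{\cal A}$ and some $\pot{\eta}$ set separates $U$ from $V$, then
$K_\eta(U)\cap V=\emptyset$.
\end{lemm}

\pf Consider the countably many formal terms built from symbols for the operations
in $\cal O$ and from new unary symbols $k_\eta$, $1\leq\eta\leq\xi$. An
{\it assignment} $\kappa$ attaches a $\pot{\eta}$ set $(k_\eta t)^\kappa$ to each term
of the form $k_\eta t$. Applying the operations, we get an analytic value $t^\kappa$
for every term $t$. Shrinking the assignment can only shrink these values.

\pt Call $\kappa$ {\it admissible} if $t^\kappa\subseteq(k_\eta t)^\kappa$ for all
$\eta$ and $t$. The assignment with constant value $X\times Y$ is admissible. So is
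the pointwise intersection $\kappa$ of countably many admissible assignments
$\kappa_n$, since $t^\kappa\subseteq t^{\kappa_n}\subseteq(k_\eta t)^{\kappa_n}$ for
each $n$.

For each term that has empty value under some admissible assignment, choose one such
assignment, and let $\kappa$ be the intersection of those chosen. Then $\kappa$ is
admissible, and {\it a term that is empty under some admissible assignment is empty
under $\kappa$}.

\pt Let $\cal A$ be the set of all values $t^\kappa$. For $U\in{\cal A}$, fix $t$ with
$U=t^\kappa$ and put $K_\eta(U):=(k_\eta t)^\kappa$. This gives (a).

For (b), let $V=r^\kappa$, and let $D$ be a $\pot{\eta}$ set separating $U$ from $V$.
Define $\kappa'$ by changing $\kappa$ at the single term $k_\eta t$, whose value
becomes $K_\eta(U)\cap D$. Values only shrink, and
$t^{\kappa'}\subseteq U\subseteq K_\eta(U)\cap D$, so $\kappa'$ is admissible. Under
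$\kappa'$, the value of the term $(k_\eta t)\cap r$ is contained in
$D\cap V=\emptyset$. So this term is empty under $\kappa$ too.\eop

\nota Fix continuous surjections $f:\omega^\omega\to A$ and $g:\omega^\omega\to B$.
For $s\in\omega^{<\omega}$, put $A_s:=f[N_s]$ and $B_s:=g[N_s]$. We apply Lemma 2.2.1
to the following operations: intersection, $U\mapsto U^\square$, the maps $\Sel_e$ for
$e\in T$, and, as constants, $X\times Y$, the sets $A_s$ and $B_s$, and the members of
a countable basis of $X\times Y$.

Let $\PP:={\cal A}\setminus\{\emptyset\}$, ordered by inclusion. Each member of $\PP$
has subsets in $\PP$ of arbitrarily small diameter.

\subsection{Generic points.}

\nota Let $Q$ be a countable partial order. A {\it filter} on $Q$ is a nonempty,
upward closed, downward directed subset of $Q$. The sets $[q]:=\{G\mid q\in G\}$ form
a basis for a topology on the set of filters. No $[q]$ is meager: given dense open
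sets $O_n$, choose $q\geq q_0\geq q_1\geq\ldots$ with $[q_n]\subseteq O_n$, and consider
the filter generated by the $q_n$'s.

A property holds for {\it generic} filters if it holds on a comeager set. We write
$q\Vdash\Phi$, and say that $q$ {\it forces} $\Phi$, if $\Phi$ holds for the generic
filters containing $q$. We need two facts. The first is clear from the above, and the
second is localization (8.26 in [K]).

\medskip\noindent (F1) If $q\Vdash\Phi$ and $r\leq q$, then $r$ forces $\Phi$ and does
not force its negation.

\medskip\noindent (F2) If the sets $\Phi_n$ have the Baire property and their union is
not meager in $[q]$, then some $r\leq q$ forces some $\Phi_n$.

\medskip The filters $G$ on $\PP$ that contain sets of arbitrarily small diameter form
a dense $G_\delta$ set. For such a $G$, let $\ell(G)$ be the unique point of
$\bigcap_{U\in G}\overline{U}$. The map $\ell$ is continuous, so $\ell^{-1}(M)$ has
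the Baire property whenever $M$ is Borel. The next lemma will make our game Borel.

\begin{lemm} There are Borel sets $A'\subseteq A$ and $B'\subseteq B$ such that
$A\Vdash\ell\in A'$ and $B\Vdash\ell\in B'$.
\end{lemm}

\pf By symmetry it is enough to find $A'$. We have $A_s=\bigcup_n A_{sn}$, and
$\bigcap_n\overline{A_{\gamma|n}}=\{f(\gamma)\}$ for each $\gamma\in\omega^\omega$.

\pt A member of $\PP$ either misses $A_s$ or meets some $A_{sn}$. So a generic filter
containing $A_s$ contains some $A_{sn}$. Thus a generic filter containing $A$ contains
all the sets $A_{\gamma|n}$, for some $\gamma$. This shows that $A\Vdash\ell\in A$.

\pt Call a Borel set $M$ {\it null} if $\ell^{-1}(M)$ is meager. Fix $s$. For each
$U\in\PP$ that forces $\ell\notin C$ for some Borel set $C\supseteq A_s$, choose one
such $C$. Let $C_s$ be the intersection of $\overline{A_s}$ with all the chosen sets.
Then $C_s$ is Borel and $A_s\subseteq C_s\subseteq\overline{A_s}$.

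Every Borel set $M\subseteq C_s\setminus A_s$ is null. Otherwise some $U$ forces
$\ell\in M$, by (F2). The complement of $M$ shows that a set was chosen for $U$. So $U$
forces $\ell\notin C_s$, against (F1).

\pt It follows that $M:=\bigcup_s\big(C_s\setminus\bigcup_n C_{sn}\big)$ is null. Put
$A':=C_\emptyset\setminus M$. A point of $A'$ belongs to all the sets $C_{\gamma|n}$, for
some $\gamma$, so it is $f(\gamma)$. Thus $A'\subseteq A$. Finally
$A\setminus A'\subseteq M$, so that $A\Vdash\ell\in A'$.\eop

\subsection{The game.}

In round $n\in\omega$, two players move as follows.

\medskip\noindent - Player I chooses $U_n\in\PP$ of diameter at most $2^{-n}$, with
$U_n\subseteq V_{n-1}^\square$ if $n>0$.

\medskip\noindent - Player II chooses $V_n\in\PP$ with $V_n\subseteq U_n$, and
$z(n)\in 2\times 2$ with $z|(n+1)\in T$.

\medskip\noindent A legal move is always available. A run produces a branch $z\in\br$.
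As $U_{n+1}^\square\subseteq V_n^\square\subseteq U_n^\square$, it also has a
{\it limit}, the unique point that lies in the closures of all these rectangles.
Player I wins if either $z\in S$ and the limit is in $A'$, or $z\notin S$ and the
limit is in $B'$. The branch and the limit depend continuously on the run, so this is
a Borel game with countably many moves.

\begin{lemm} If Player I has a winning strategy, then (b) of Theorem 1.4 holds.
\end{lemm}

\pf For $w\in{\cal T}_n$, we build a position $p_w$ that follows the strategy, in which
II has spelled $w$, and which ends with a move $U_w$ of I in round $n$. We require
that $p_w$ extend the positions attached to the initial segments of $w$, and that the
family $(U_w)_{w\in{\cal T}_n}$ have a selector. For $n=0$ we take the opening move of
I.

\pt Assume that level $n$ is built. Put $W_e:=U_{e|n}$ for $e\in{\cal T}_{n+1}$. This
family has a selector: give each vertex the point that a selector of level $n$ gives
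to its restriction. We now treat the edges $e\in{\cal T}_{n+1}$ one after the other,
always keeping a family $W$ of members of $\PP$ that has a selector.

When the turn of $e$ comes, $W_e$ is still $U_{e|n}$. So $V:=\Sel_e(W)$ is a member of
$\PP$ contained in $U_{e|n}$, and II may continue $p_{e|n}$ with $V$ and the last term
of $e$. The strategy answers with a set $U_e\subseteq V^\square$, which defines $p_e$.
We replace $W_e$ with $U_e$. By Lemma 2.1.2 there is still a selector. After the last
edge, level $n+1$ is built.

\pt Choose a selector $(x_s,y_t)_{s,t\in 2^n}$ at each level $n$ in turn. If
$s\in 2^{n+1}$ is the first coordinate of no member of ${\cal T}_{n+1}$, then $x_s$ is
unconstrained and we take $x_s:=x_{s|n}$. If $(s,t)\in{\cal T}_{n+1}$, then $x_s$ and
$x_{s|n}$ both belong to $\Pi_X[U_{(s|n,t|n)}]$. In both cases these two points are at
distance at most $2^{-n}$. So $u(\alpha):=\lim_n x_{\alpha|n}$ defines a continuous map
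on $2^\omega$. We define $v(\beta):=\lim_n y_{\beta|n}$ in the same way.

If $z=(\alpha,\beta)\in\br$, then the positions $p_{z|n}$ form a run won by I, with
branch $z$ and limit $\big(u(\alpha),v(\beta)\big)$. This point is therefore in $A$ if
$z\in S$, and in $B$ if $z\notin S$.\eop

\begin{lemm} If Player II has a winning strategy, then $K_\xi(A)$ separates $A$ from
$B$.
\end{lemm}

\pf In this proof, a {\it position} is a finite sequence of complete rounds in which
II follows the strategy. For a position $p$, put $R_p:=V^\square$, where $V$ is the last
set played by II, and put $R_\emptyset:=X\times Y$. Let
$$\QQ:=\{(p,U)\mid p\mbox{ is a position, }U\in\PP\mbox{ and }U\subseteq R_p\},$$
where $(q,V)\leq(p,U)$ means that $q$ extends $p$ and $V\subseteq U$.

\pt Given $(p,U)\in\QQ$, Player I may continue $p$ with a small enough subset of $U$.
The strategy answers with some $V\subseteq U$, and we get $(q,V)\leq(p,U)$ with $q$
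longer than $p$. So the filters $G$ on $\QQ$ that involve arbitrarily long positions
form a dense $G_\delta$ set. Such a $G$ determines a run won by II, whose branch $z(G)$
depends continuously on $G$.

The second coordinates of the members of $G$ generate a filter $G^*$ on $\PP$. It
contains $R_p$ for each position $p$ of the run, so the limit of the run is
$\ell(G^*)$. If $O$ is a dense open set of filters on $\PP$ and $(p,U)\in\QQ$, then there
is $V\subseteq U$ in $\PP$ with $[V]\subseteq O$, and $G^*\in O$ as soon as
$(p,V)\in G$. Hence $G\mapsto G^*$ pulls comeager sets back to comeager sets. By Lemma
2.3.1, $(\emptyset,A)$ forces the limit of the run to be in $A'$, and $(\emptyset,B)$
forces it to be in $B'$. Since II wins the run,
$$(\emptyset,A)\Vdash z\notin S\qquad\mbox{and}\qquad(\emptyset,B)\Vdash z\in S.
\eqno{(*)}$$

\noindent{\bf Claim.} {\it Let $1\leq\eta\leq\xi$ and $D\in\Pii{\eta}(\br)$. If
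$(p,U)\Vdash z\in D$, then $\big(p,R_p\cap K_\eta(U)\big)\Vdash z\in D$.}

\medskip We use induction on $\eta$. Write $\br\setminus D$ as a countable union of
sets that are basic clopen if $\eta=1$, and of classes $\Pii{\zeta}$ with
$1\leq\zeta<\eta$ if $\eta>1$. Suppose that the conclusion fails. By (F2), there are one
of these sets $E$ and $(q,V)\leq\big(p,R_p\cap K_\eta(U)\big)$ such that
$(q,V)\Vdash z\in E$.

If $\eta>1$ and $E$ is $\Pii{\zeta}$, put $L:=K_\zeta(V)$. If $\eta=1$, put
$L:=X\times Y$, and strengthen $(q,V)$ so that $q$ is long enough to decide whether
$z\in E$. In both cases $V\subseteq L$ and
$$(q,R_q\cap L)\Vdash z\in E,$$
by the induction hypothesis in the first case and by the choice of $q$ in the second.
It follows that $U\cap L\cap R_q=\emptyset$. Indeed, otherwise $(q,U\cap L\cap R_q)$
would be a member of $\QQ$ below both $(p,U)$ and $(q,R_q\cap L)$, and it would force
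$z$ into the disjoint sets $D$ and $E$.

So the rectangle $R_q=P_0\times P_1$, whose sides are analytic, misses the analytic
set $U\cap L$. By Lusin's theorem there is a Borel set $P'_0\supseteq P_0$ missing
$\Pi_X[U\cap L\cap(X\times P_1)]$, and then a Borel set $P'_1\supseteq P_1$ missing
$\Pi_Y[U\cap L\cap(P'_0\times Y)]$. The set $L\cap(P'_0\times P'_1)$ contains $V$ and
misses $U$. For suitable finer Polish topologies on $X$ and $Y$, it is clopen if
$\eta=1$, and $\Pii{\zeta}$ if $\eta>1$. Its complement is therefore a $\pot{\eta}$ set
separating $U$ from $V$. Lemma 2.2.1.(b) gives $K_\eta(U)\cap V=\emptyset$, whereas $V$
is a nonempty subset of $K_\eta(U)$.\hfill$\diamond$

\pt By $(*)$ and the claim applied to $D:=\br\setminus S$, we have
$\big(\emptyset,K_\xi(A)\big)\Vdash z\notin S$. If $K_\xi(A)$ met $B$, then
$\big(\emptyset,K_\xi(A)\cap B\big)$ would force both $z\notin S$ and $z\in S$.\eop

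\noindent{\bf Proof of Theorem 1.4.} By Martin's theorem, one of the players has a
winning strategy. So (b) holds by Lemma 2.4.1, or (a) holds by Lemma 2.4.2. If $D$
witnesses (a) and $u$, $v$ witness (b), then $S=\br\cap(u\times v)^{-1}(D)$ is
$\pot{\xi}$.\eop

\section{Proof of Theorem 1.5.}

We build a tree whose branches carry a binary sequence, written just after the places
where the two coordinates differ. Every sequence will be carried by some branch in the
square of any dense $G_\delta$ set. This reduces the problem to dimension one.

\bigskip\nota Fix a list $(a_n,b_n)_{n\in\omega}$ of $\bigcup_k 2^k\times 2^k$ in which
each pair occurs infinitely often. We define ${\cal T}_n$ and $(s_n,t_n)\in{\cal T}_n$
by recursion, starting with ${\cal T}_0:=\{(\emptyset,\emptyset)\}$. If
$(a_n,b_n)\in{\cal T}_k$ for some $k\leq n$, then
$(s_n,t_n):=(a_n0^{n-k},b_n0^{n-k})$. Otherwise $(s_n,t_n):=(0^n,0^n)$. We put
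$${\cal T}_{n+1}:=\{(s\varepsilon,t\varepsilon)\mid(s,t)\in{\cal T}_n\mbox{ and }
\varepsilon\in 2\}\cup\{(s_n0,t_n1)\}.$$
Then $T:=\bigcup_n{\cal T}_n$ is a tree. It has acyclic levels, because
$G_{{\cal T}_{n+1}}$ consists of two disjoint copies of $G_{{\cal T}_n}$ and one edge
joining them. For each $(s,t)\in T$, there are $n$ and $j$ with
$(s_n,t_n)=(s0^j,t0^j)$.

Define $c:\br\to 2^\omega$ as follows. If $\alpha$ and $\beta$ differ in more than $i$
places, and $k$ is the $(i+1)$-th of these places, then
$c(\alpha,\beta)(i):=\alpha(k+1)$. Otherwise $c(\alpha,\beta)(i):=0$. For each $i$, the
set $\{z\in\br\mid c(z)(i)=1\}$ is open in $\br$.

\begin{lem} For each dense $G_\delta$ set $G\subseteq 2^\omega$, there is a continuous
map $h:2^\omega\to\br\cap G^2$ such that $c\circ h$ is the identity.
\end{lem}

\pf Write $G=\bigcap_i O_i$, with $O_i$ dense open. We define $(s^a,t^a)\in T$ for
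$a\in 2^{<\omega}$, starting with $(\emptyset,\emptyset)$. Given $(s^a,t^a)$, choose a
word $w$ with $N_{s^aw}\cup N_{t^aw}\subseteq O_{|a|}$, and then $n$ and $j$ with
$(s_n,t_n)=(s^aw0^j,t^aw0^j)$. For $\varepsilon\in 2$, put
$$(s^{a\varepsilon},t^{a\varepsilon}):=(s_n0\varepsilon,t_n1\varepsilon).$$
Let $h(\gamma)$ be the branch through the nodes $(s^{\gamma|i},t^{\gamma|i})$. Then $h$
is continuous and takes its values in $G^2$. Step $i$ creates exactly one difference
between the two coordinates, and this difference is followed by $\gamma(i)$. So
$c\big(h(\gamma)\big)=\gamma$.\eop

\nota Identify $\gamma\in 2^\omega$ with a sequence $\big((\gamma)_n\big)_{n\in\omega}$
of points of $2^\omega$, using a bijection between $\omega$ and $\omega^2$. For
$2\leq\xi<\omega_1$, fix a list $(\xi_n)_{n\in\omega}$ of the nonzero ordinals below
$\xi$ in which each of them occurs infinitely often. We take the usual complete sets
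$$H_1:=\{\gamma\mid\exists i\ \ \gamma(i)=1\},\qquad
H_\xi:=\{\gamma\mid\exists n\ \ (\gamma)_n\notin H_{\xi_n}\},$$
and we put $S_\xi:=c^{-1}(H_\xi)$.

\begin{lem} Let $1\leq\xi<\omega_1$. Then $S_\xi\in\Sig{\xi}(\br)$, and $H_\xi$ is not
$\Pii{\xi}$.
\end{lem}

\pf If $d:\br\to 2^\omega$ is any map such that all the sets $\{z\mid d(z)(i)=1\}$ are
open, then $d^{-1}(H_\xi)$ is $\Sig{\xi}$. This is clear for $\xi=1$, and follows in
general from the induction hypothesis applied to the maps $z\mapsto(d(z))_n$.

Next, each $E\in\Sig{\xi}(2^\omega)$ is the preimage of $H_\xi$ by a continuous map.
If $\xi=1$, write $E$ as the union of a sequence of clopen sets and use their
characteristic functions as coordinates. If $\xi>1$, write
$E=\bigcup_n(2^\omega\setminus E_n)$ with $E_n\in\Sig{\xi_n}$, and combine the maps
obtained inductively for the $E_n$'s. As some such $E$ is not $\Pii{\xi}$ (22.4 in
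[K]), neither is $H_\xi$.\eop

\noindent{\bf Proof of Theorem 1.5.} Suppose that $S_\xi$ is $\Pii{\xi}$ for the product
of two finer Polish topologies. The identity map from $2^\omega$ to each of them is
Borel, so both agree with the usual topology on some dense $G_\delta$ set $G$ (8.38 in
[K]). Thus $S_\xi\cap G^2$ is a $\Pii{\xi}$ subset of $G^2$. With $h$ as in Lemma 3.1,
$H_\xi=h^{-1}(S_\xi\cap G^2)$ is $\Pii{\xi}$, which contradicts Lemma 3.2.\eop

\noindent{\bf Proof of Corollary 1.6.} If there is no separating $\pot{\xi}$ set, then
Theorem 1.4 provides $u$ and $v$, since $\overline{S_\xi}\subseteq\br$. If $u$, $v$ and a
separating $\pot{\xi}$ set $D$ all existed, then
$S_\xi=\overline{S_\xi}\cap(u\times v)^{-1}(D)$ would be $\pot{\xi}$, contrary to Theorem
1.5.\eop

\section{References.}

\noindent [Da-G-HT-T]\ \ A. Day, N. Greenberg, M. Harrison-Trainor and D. Turetsky,
Iterated priority arguments in descriptive set theory, arXiv:2211.07958

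\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some
decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187 (2007)

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology,
forcing, and graph colourings, arXiv:2604.05554

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,}
Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic
numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L1]\ \ D. Lecomte, On minimal non-potentially closed subsets of the plane,
{\it Topology Appl.} 154 (2007), 241-262

\noindent [L2]\ \ D. Lecomte, How can we recognize potentially $\Pii{\xi}$ subsets of
the plane?, arXiv:0905.4875

\noindent [L3]\ \ D. Lecomte, Potential Wadge classes, {\it Mem. Amer. Math. Soc.} 221
(2013), arXiv:1002.1455

\noindent [Lo1]\ \ A. Louveau, A separation theorem for $\Sigma^1_1$ sets, {\it Trans.
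Amer. Math. Soc.} 260 (1980), 363-378

\noindent [Lo2]\ \ A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces
produit, {\it Ast\'erisque} 78 (1980)

\noindent [Lo-SR]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games:
Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

\noindent [Ma]\ \ D. A. Martin, Borel determinacy, {\it Ann. of Math.} 102 (1975),
363-371

\noindent [Mi]\ \ B. D. Miller, The graph-theoretic approach to descriptive set theory,
{\it Bull. Symbolic Logic} 18 (2012), 554-575

\end{document}
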